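\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\ep}{\varepsilon}
\newcommand{\MSbar}{{\ensuremath{\overline{\mathrm{MS}}}}}
\newcommand{\y}{\hat{\mathbf y}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Renormalization of hard thermal loop resummation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass and coupling constant resummations are known to be compatible with
renormalization. For the hard thermal loop (HTL) resummation of gauge
theories, which has infinitely many nonlocal vertices, this has only been
checked at low orders. We prove that HTL perturbation theory for QCD is
ultraviolet renormalizable to all orders, for the imaginary time Green
functions and for the free energy. Besides the counterterms of QCD it needs
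a vacuum term and one factor for each of the two thermal masses, all
independent of the temperature. We also determine the Debye mass counterterm
to all orders: $m_D^2$ is renormalized by the same factor as $g^2$. The proof
treats each HTL vertex as a line of a chiral fermion confined to a plane, and
rests on a power counting bound for arbitrarily many such planes.
\end{abstract}
\pacs{11.10.Wx, 11.10.Gh, 11.15.Bt}
\maketitle

\section{Introduction}

At high temperature, perturbation theory has to be reorganized around screened
propagators. Such a reorganization moves diagrams from one order to another,
and it stays ultraviolet (UV) finite only if their counterterms move with
them. Jakov\'ac and Sz\'ep \cite{JS} constructed the necessary counterterms
for any momentum independent resummation of the mass and the coupling in
$\Phi^4$ theory (see also \cite{BM,CH}). They named the hard thermal loop
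(HTL) resummation among the problematic cases, and left momentum dependent
resummations open.

Part of that question has since been answered. Two-particle-irreducible
resummations can be renormalized \cite{2PI}. Jakov\'ac \cite{Jak} treated
momentum dependent masses and vertices that approach constants at large
momenta. Neither result covers hard thermal loops \cite{HTL}. The HTL
self-energy is homogeneous of degree zero, so it never approaches a constant,
and gauge invariance ties it to nonlocal vertices with any number of legs.

HTL perturbation theory (HTLpt) \cite{ABS} adds the HTL action to that of QCD
and subtracts it again one order later. Andersen, Braaten, Petitgirard and
Strickland \cite{ABPS} raised the possibility that renormalizing the coupling,
the thermal mass and the vacuum energy suffices at every order. This has been
verified for the pressure through three loops, in an expansion in $m/T$
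\cite{ALSS,Haque}, and for the two-loop gluonic pressure at $T=0$ \cite{FK}.
Refs.~\cite{ABPS,ALSS} state that no general proof exists, and to our
knowledge none has been given since. The mass counterterms are known at one
loop, and in recent work they are still found by requiring the poles of the
pressure to cancel \cite{DLT}.

In this paper we give a proof to all orders. Write the HTL action as
$(m_D^2/g^2)I[gA]+m_q^2J[gA,\psi]$ and denote bare quantities by the index
$0$. We show that HTLpt is made UV finite by
\begin{equation}
 \label{main}
 S_R=S_{\rm QCD,0}+(1-\delta)\left(\frac{Z_Dm_D^2}{g_0^2}\,I[g_0A_0]
 +Z_q\,m_q^2\,J[g_0A_0,\psi_0]\right)+\int\Delta\mathcal E_0,
 \qquad Z_D=Z_g^2 .
\end{equation}
Here $\delta$ counts the orders, $g_0^2=Z_g^2\,\delta g^2\mu^{2\ep}$, and
$\Delta\mathcal E_0$ is proportional to $(1-\delta)^2$. At $\delta=1$ this is
the bare action of QCD. So the prescription of \cite{JS} extends to HTL
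resummation: one may renormalize first, and afterwards substitute any value
for the thermal masses.

The relation $Z_D=Z_g^2$ goes beyond the conjecture of \cite{ABPS}. Its
one-loop form is visible in the known counterterms. In Ref.~\cite{FK} it was
regarded as an accident of that order, and a different two-loop coefficient
was used. We find that it is exact.

Our starting point is the observation of Efraty and Nair \cite{Nair} that
$I$ is an average of two-dimensional chiral determinants
(Section~\ref{sec:htl}). We regard each HTL vertex as a planar defect carrying
a fermion line. The divergences at a single defect are local, as at a boundary
\cite{Sym} or on a Wilson line written with auxiliary fermions \cite{GN}. A
related nonlocal action with one fixed null direction has been renormalized at
one loop in \cite{Alfaro}. We control the single-defect divergences with the
flow method \cite{Pol}, using known ideas for dimensional regularization
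\cite{RW} and for finite temperature \cite{KMR}. The main new step is to show
that several defects, in arbitrary relative orientation, produce no divergence
other than a vacuum term. Gauge invariance then fixes the counterterms
(Section~\ref{sec:proof}). The renormalization group is discussed in
Section~\ref{sec:RG}, and Section~\ref{sec:conclusion} contains the
conclusions.

\section{HTL resummation in \MSbar\ scheme}
\label{sec:htl}

We consider Euclidean $SU(N)$ gauge theory, $N\ge2$, with $N_f$ massless
quarks, at $T>0$ and in Feynman gauge:
\begin{equation}
 S_{\rm QCD}=\int\Big[\tfrac14(F^a_{\mu\nu})^2+\tfrac12(\partial\cdot A^a)^2
 +\partial\bar c\cdot Dc+\bar\psi\slashed D\psi\Big],
\end{equation}
with $D=\partial-igA$ and $\tr T^aT^b=\frac12\delta^{ab}$. A spatial unit
vector $\y$ defines the null vectors $Y=(1,i\y)$ and $\bar Y=(1,-i\y)$. They
span the plane of the time axis and $\y$. The component of a momentum in this
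plane is $K_\parallel=(k_0,\ell)$, $\ell=\y\cdot\mathbf k$, and the rest is
$K_\perp$. The HTL functionals are \cite{HTL,Nair}
\begin{align}
 I[\mathcal A]&=\Big\langle4\pi W[\mathcal A]+\frac14\int(\mathcal A^a_\parallel)^2\Big\rangle,
 &W[\mathcal A]&=\sum_{r\ge2}W_r=-\int dx_\perp\,{\rm Tr}\ln
 \frac{Y\cdot(\partial-i\mathcal A)}{Y\cdot\partial},\label{I}\\
 J[\mathcal A,\psi]&=-\int\bar\psi\Big\langle
 \frac{\slashed Y}{Y\cdot(\partial-i\mathcal A)}\Big\rangle\psi .\label{J}
\end{align}
The brackets average over $\y\in S^2$. The trace runs over antiperiodic
functions on the plane, in the fundamental representation, and $W_r$ is the
term of order $\mathcal A^r$. Both $I$ and $J$ are gauge invariant.

To see that \eqref{I} gives the usual vertices at Matsubara frequencies, take
partial fractions and use
$\int\frac{d\ell}{2\pi}(k_0+i\ell)^{-1}=\frac12{\rm sgn}\,k_0$. The result is
\begin{equation}
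 \label{ring}
 T\sum_{k_0}\int\frac{d\ell}{2\pi}\prod_{i=1}^r\frac1{Y\cdot(K+P_i)}
 =\frac1{2\pi}\sum_{i=1}^r\frac{p_{i0}}{\prod_{j\ne i}Y\cdot(P_j-P_i)},
\end{equation}
which does not depend on $T$. For $r\ge3$ the left side converges absolutely.
For $r=2$ its leading term at large $K$ has zero angular average, and we define
it with a rotation invariant cutoff. Every such cutoff adds $1/4\pi$ to
\eqref{ring}. This gives the standard gluon self-energy
\begin{equation}
 \Pi_{\mu\nu}(K)=m_D^2\Big\langle\delta_{\mu0}\delta_{\nu0}-\frac{k_0Y_\mu Y_\nu}{Y\cdot K}\Big\rangle
 =m_D^2\Big\langle\delta^\parallel_{\mu\nu}-\frac{K^\parallel_\mu K^\parallel_\nu}{K_\parallel^2}\Big\rangle ,
\end{equation}
a bounded non-negative matrix.

HTL resummation does not screen static magnetic fields, so an infrared (IR)
problem remains at high orders \cite{Linde}. To separate it from the UV
problem we add the regulator $\kappa^2O$, with
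$O=\int(\frac12A^2+\bar cc)$ and $\kappa>0$.

We use dimensional regularization with $D=4-2\ep$, and split momenta into
physical and extra components, $K=(K_4,\tilde K)$. The directions $\y$ stay on
the physical sphere, which preserves gauge invariance. All propagators will be
written as Schwinger integrals in which $\tilde K$ enters through a Gaussian
times a polynomial. The $\tilde K$ integrals are done by the Gaussian formula,
and the result is continued from large ${\rm Re}\,\ep$.

\subsection{HTL vertices as defects}

By \eqref{I} and \eqref{J}, every nonlocal vertex is a diagram for a
fundamental fermion $\chi$, with gluon vertex $igY_\mu T^a$ and propagator
\begin{equation}
 \frac1{iY\cdot K}=-i\,\bar Y\cdot K\int_0^\infty\!d\alpha\,e^{-\alpha K_\parallel^2}.
\end{equation}
A vertex of $W$ is a closed $\chi$ line, which we call a \emph{ring}. A vertex
of $J$ is an open $\chi$ line, which we call a \emph{chain}. It has one end
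$\bar\psi\slashed Y\chi$ and one plain end $\bar\chi\psi$, and the spinor index
passes along it unchanged. Rings and chains are \emph{defects}, and each defect
has its own direction $\y$. Parallel momentum is conserved at each vertex of a
defect, but transverse momentum only for the defect as a whole. All other
lines and vertices, including the local term in \eqref{I}, belong to the
\emph{bulk}.

\subsection{One loop order}

Let $h=g^2/16\pi^2$ and $C_F=(N^2-1)/2N$. A gluon joining two points of the
same $\chi$ line gives $Y^2=0$. The gluon vertex of $\chi$ is therefore
corrected only by the diagram with a three-gluon vertex, which contains
\begin{equation}
 \frac{Y_\nu Y_\rho}{Y\cdot K}\,(2K_\mu\delta_{\nu\rho}-K_\nu\delta_{\mu\rho}-K_\rho\delta_{\mu\nu})=-2Y_\mu .
\end{equation}
On a quark line the same factor averages to $-3\gamma_\mu$, and the pole is
$3Nh/2\ep$. So the coupling of $\chi$ is renormalized by $z=1-Nh/\ep$. This
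equals $Z_gZ_A^{1/2}$, where $A_0=Z_A^{1/2}A$. Thus $W[gA]$ is replaced by
$W[g_0A_0]$ with an unchanged prefactor $m_D^2/g^2$, which means
\begin{equation}
 \label{ZD1}
 Z_D=Z_g^2=1-\frac{11N-2N_f}{3}\,\frac h\ep .
\end{equation}
A gluon exchanged across either end of a chain gives the UV pole
\begin{equation}
 g^2C_F\int_K\frac{\slashed Y\slashed K\slashed Y}{K^4\;Y\cdot K}\;\to\;2C_F\frac h\ep\,\slashed Y .
\end{equation}
Subtracting this at both ends and dividing by $Z_\psi=1-C_Fh/\ep$, we find
\begin{equation}
 \label{Zq1}
 Z_q=1-3C_F\frac h\ep .
\end{equation}
Both results agree with the counterterms that were extracted from the two-loop
pressure, Eqs.~(2.6) and (2.7) of \cite{ALSS}.

\subsection{Higher loop orders}

\medskip\noindent\textbf{Proposition:}
\emph{Let $T,\kappa>0$ and $m_D^2,m_q^2\ge0$. There are a pure pole series
$Z_q(g^2)-1$, and a quadratic form $\Delta\mathcal E_0$ in $m_D^2,m_q^2$ with
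pure pole coefficients, such that the action
\begin{equation}
 \label{SR}
 S_R=S_{\rm QCD,0}+\frac{Z_g^2m_D^2}{g_0^2}I[g_0A_0]+Z_qm_q^2J[g_0A_0,\psi_0]
 +\int\Delta\mathcal E_0+(\text{local terms}\propto\kappa^2)
\end{equation}
gives finite connected Green functions and a finite free energy density as
$\ep\to0$. This holds at every order of the loop expansion with HTL
propagators and vertices. It also holds at every order in $\delta$ after the
substitutions $g^2\to\delta g^2$ and $m_{D,q}^2\to(1-\delta)m_{D,q}^2$. The
action $S_{\rm QCD,0}$ contains the ordinary \MSbar\ counterterms, and $Z_q$
and $\Delta\mathcal E_0$ are independent of $T$ and $\kappa$.}
\medskip

The external frequencies are Matsubara frequencies, and the spatial momenta
are arbitrary. Refs.~\cite{ABPS,ALSS} also continue the angular average to
$3-2\ep$ dimensions. We shall find the mass counterterms at fixed $\y$, so
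they do not depend on this choice. The vacuum term can depend on it.

\section{Resummation of the counterterms}
\label{sec:proof}

This section proves the Proposition. We absorb the \MSbar\ constant into $\mu$
and set $\mu=1$. Constants implied by $\lesssim$ may depend on the diagram, on
the external momenta of the whole diagram, and on $T$, $\kappa$ and the masses.
They do not depend on the directions. The letter $b$ denotes a positive
constant. Bounds hold locally uniformly for ${\rm Re}\,\ep>-\ep_0$, away from
finitely many poles on the positive real axis. The letter $\eta$ denotes a
positive number that can be made arbitrarily small by decreasing $\ep_0$.

For later use we add the source terms $\int\sum_\phi\phi^*s\phi+\rho\,sO$.
Here $s$ is the BRST transformation, $s\bar c=\partial\cdot A$, and $\phi$ runs
over $A,c,\psi,\bar\psi$. The source $\rho$ is an anticommuting constant.
Sources are treated as external legs. The dimensions are $1$ for
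$A,c,\bar c,\rho$; $\frac32$ for quarks and their sources; $2$ for $A^*,c^*$;
and $\frac12$ for $\chi$.

\subsection{Power counting}

Each resummed propagator has the form $\Delta=(\Delta_0^{-1}+V)^{-1}$, where
$\Delta_0$ is massless and $V(K_4)$ is bounded. For gluons $V=\kappa^2+\Pi$,
and for ghosts $V=\kappa^2$. For quarks
$\Delta^{-1}=i(\tilde{\slashed K}+\slashed B)$, with
$B_\mu=K_{4\mu}+m_q^2\langle Y_\mu/Y\cdot K\rangle$. The vector $B$ is real,
$B-K_4$ is bounded, and $|B_0|\ge|k_0|\ge\pi T$. Hence
$B^2\ge b(K_4^2+1)$.

Define the \emph{hard} propagator $\Delta_h=\Delta_0(1-e^{-K^2})$. Iterating
$\Delta=\Delta_h+\Delta e^{-K^2}-\Delta V\Delta_h$ gives
\begin{equation}
 \label{dyson}
 \Delta=\Delta_h\sum_{i=0}^5(-V\Delta_h)^i+R,\qquad
 R=\Delta e^{-K^2}\sum_{i=0}^5(-V\Delta_h)^i+\Delta(V\Delta_h)^6 .
\end{equation}
In the first sum we write each $V$ in terms of local vertices and defects. We
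keep $R$ as a single \emph{remainder} line.

Hard lines and $\chi$ lines have the form
\begin{equation}
 \label{line}
 \int\frac{d\alpha}\alpha\,\alpha^{a/2}P(\sqrt\alpha K)\,e^{-\alpha K^2},
\end{equation}
with $P$ a polynomial, $a=2$ for bosons and $a=1$ for fermions. For hard lines
$\alpha<1$. For $\chi$ lines $K$ means $K_\parallel$, and the region
$\alpha>1$ is damped by $e^{-b\alpha}$ because $|k_0|\ge\pi T$.

Remainder lines have a similar form. We use
$\Delta=\int_0^\infty d\alpha\,e^{-\alpha(K^2+V)}$ for bosons, and
$\Delta=-i(\tilde{\slashed K}+\slashed B)\int_0^\infty d\alpha\,e^{-\alpha(\tilde K^2+B^2)}$
for quarks. Schwinger parameters add in a product. The first term of $R$ is
thus supported at $\alpha\ge1$, and the second is a product of seven
propagators. So $R$ has the form \eqref{line} with $a$ increased by $6$, with
the exponential $e^{-\alpha\tilde K^2-b\alpha(K_4^2+1)}$, and with
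coefficients of $P$ that are bounded functions of $K_4$ and $\alpha$.

A subdiagram $\gamma$ is a set of lines together with their end points, or a
single vertex. Let $\bar\gamma$ be obtained by deleting the $\chi$ lines and
identifying the vertices that lie on the same defect. Let $L$ and $\bar L$ be
the loop numbers of $\gamma$ and $\bar\gamma$. For a single direction,
parallel momentum flows in $L$ loops and transverse momentum in $\bar L$ loops.
We therefore define
\begin{equation}
 \label{omega}
 \omega(\gamma)=2L+2\bar L-\sum_ea_e+\sum_vd_v ,
\end{equation}
where $d_v$ is the number of derivatives at the vertex $v$. Define the
\emph{order} $n(\gamma)$ as the number of defects touched by $\gamma$, plus the
number of its local mass insertions, plus three times the number of its
remainder lines. For connected $\gamma$, Euler's formula gives
\begin{equation}
 \label{omegaE}
 \omega(\gamma)=4-2n(\gamma)-E(\gamma),
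\end{equation}
where $E$ is the sum of the dimensions of the legs of $\gamma$. The number of
spinor and $\chi$ legs is even, so $E$ is an integer. We call a connected
subdiagram \emph{simple} if $n\le1$. A connected subdiagram with legs can have
$\omega\ge0$ only if it is simple.

To each simple $\gamma$ with legs we shall assign a polynomial counterterm
$X_\gamma$. The renormalized diagram $\mathcal RG$ is the sum over all ways of
replacing vertex-disjoint simple subdiagrams of $G$ by their counterterms.

\subsection{Diagrams with at most one defect}

Let $G$ be simple, with legs. Let $F^T_G(t)$, $t\le1$, be $\mathcal RG$ with
all Schwinger parameters restricted to $\alpha<t$. Let $F_G(t)$ be the same
expression with frequency integrals in place of sums. If $G$ touches a defect,
the transverse momenta of its bulk legs are left independent.

We measure such functions of the leg momenta $p$ through representations
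\begin{equation}
 \label{class}
 F(p)=\int d\nu\;P(\sqrt t\,p)\,e^{-t\,p_\parallel Qp_\parallel-t\,p_\perp Q'p_\perp}.
\end{equation}
Here $\nu$ is a positive measure. The matrices $Q,Q'$ act on the leg labels,
and are non-negative and bounded. The polynomial $P$ has bounded degree and is
expanded in a finite basis of covariants. Let $\|F\|_t$ be the $\nu$-integral
of the sum of the moduli of its coefficients. We define a weaker norm $|F|_t$
in the same way, but allow the part of the exponential that depends on the
physical components to be any function of modulus at most one. We need three
properties.
\begin{itemize}
\item[(a)] For a given function, both norms decrease as $t$ increases.
\item[(b)] Let $\tau$ take the Taylor polynomial of degree $\omega$. Then
$\|(1-\tau)F\|_t\lesssim(s/t)^{(\omega+1)/2}\|F\|_s$ for $s<t$. Indeed, the
integral form of Taylor's remainder is again of the form \eqref{class}, and it
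contains only monomials of degree greater than $\omega$.
\item[(c)] Multiplying by $P(\sqrt tK)e^{-tK^2}$ and integrating over $m=2$,
$D-2$ or $D$ components of $K$ multiplies $\|F\|_t$ by at most a constant
times $|t^{-m/2}|$. This follows by completing the square: the Schur
complement of a non-negative matrix is non-negative and is bounded by the
corresponding block. The same holds for $|F|_t$ with Matsubara sums, if the
physical components are estimated by absolute values.
\end{itemize}

\begin{lemma}
\label{simple}
There are pure pole counterterms $X_G$, independent of $T$ and homogeneous of
degree $\omega=\omega(G)$ in the momenta, such that $F_G$ and $F_G^T$ are
holomorphic at $\ep=0$ and
\begin{equation}
 \|F_G(t)\|_t\lesssim t^{-\omega/2-\eta},\qquad|F^T_G(t)-F_G(t)|_t\lesssim e^{-b/t}.
\end{equation}
Moreover, $X_G=0$ if $\omega<0$, if $\bar G$ has no loop, or if $\bar G$ is
disconnected by cutting one line.
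\end{lemma}

\begin{proof}
We use induction on the number of lines; a single vertex is trivial.
Differentiating with respect to $t$ sets one parameter equal to $t$, so
\begin{equation}
 \label{flow}
 t\partial_tF_G=\sum_e(\text{line $e$ at }\alpha=t)\star F_{G-e}.
\end{equation}
Here $F_{G-e}$ is a product if $G-e$ is disconnected, and $\star$ integrates
over the components of $K_e$ that momentum conservation leaves free. These are
all $D$ components if $e$ is a bulk line that closes a loop. They are the two
parallel components if $e$ is a $\chi$ line that closes a loop. They are the
$D-2$ transverse components if $e$ is a bulk line joining two parts that both
touch the defect. In the other cases there is no integration. This is exactly
the counting in \eqref{omega}, so (c) gives
$\|t\partial_tF_G\|_t\lesssim t^{-\omega/2-\eta}$.

For $\omega<0$ we integrate from $0$ to $t$ and use (a). For $\omega\ge0$ we
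treat $(1-\tau)F_G$ in the same way, using (b).

It remains to consider a Taylor coefficient $f$ of degree $r\le\omega$. No
mass appears in the lines, so by scaling
\begin{equation}
 \label{taylor}
 t\partial_tf=t^{(r-\omega)/2}\sum_ja_j(\ep)\,t^{j\ep}.
\end{equation}
Here $j$ is the value of $\bar L$ after the counterterms have been inserted.
The $a_j$ are meromorphic, and the sum is holomorphic at $\ep=0$.

There is no term with $j=0$. Such a term would come from a tree, or from a
closed $\chi$ loop with trees attached. For a tree, every Taylor coefficient
scales with a positive power of $t$. Consider a $\chi$ loop with $k$ gluon
vertices. For $k=1$ the colour trace vanishes. For $k\ge2$, rotation invariance
in the plane requires at least $k$ factors $\bar Y\cdot p$, already at fixed
Schwinger parameters. Its Taylor coefficients thus scale as $t^{k-1}$ or as a
higher power. In each case $r>\omega$.

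It follows that all the integrals converge for large ${\rm Re}\,\ep$. There
$F_G(0)=X_G$, and $f(1)$ is the counterterm plus
$\sum_ja_j/[\frac12(r-\omega)+j\ep]$. For $r=\omega$ we choose $X_G$ to cancel
the pole part. For $r<\omega$ there is no pole. To see this, differentiate
\eqref{taylor} with respect to $\ln t$, which shows that all the moments
$\sum_ja_j(j\ep)^i$ are holomorphic, and expand the denominator in $j\ep$.
Integrating \eqref{taylor} from $1$ down to $t$ now gives
$|f(t)|\lesssim t^{(r-\omega)/2-\eta}$, as required.

If $\bar G$ has no loop, only $j=0$ could occur, so $X_G=0$. If one line
disconnects $\bar G$, the amplitude is the product of that line and two
functions that are already finite, so again $X_G=0$.

Finally, $F_G^T$ satisfies \eqref{flow} with a Matsubara sum, and it has the
same initial value for large ${\rm Re}\,\ep$. By Poisson's formula, the sum and
the integral of \eqref{class} times $e^{-tk_0^2}$ differ by $O(e^{-b/t})$ in
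the norm $|\cdot|_t$. Subtracting the two flow equations and integrating from
$0$ gives the second bound by induction.
\end{proof}

The last statement of the Lemma shows that the truncation in \eqref{dyson} does
not disturb the usual combinatorics of counterterms. Suppose $X_\gamma\ne0$ and
$\gamma$ touches an insertion $V$. Then $\gamma$ contains both adjacent lines,
and it contains no second insertion. So a diagram is produced by \eqref{dyson}
if and only if the diagram with $\gamma$ contracted is. Summing $\mathcal RG$
over $G$ is therefore the same as adding the $X_\gamma$ to the Feynman rules.

\subsection{Diagrams with several defects}

Now let $G$ be any connected diagram. We assign $\alpha=0$ to the lines inside
a counterterm. For $t\le1$, let $G_t$ consist of all the vertices and of the
lines with $\alpha<t$. A \emph{block} is a simple component of some $G_t$ that
is maximal under inclusion. The blocks partition the vertices. The lines that
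lie in no block form the \emph{outer} diagram $H$, whose vertices are the
blocks. Let $H_t$ consist of the outer lines with $\alpha<t$ and of the blocks
they touch. Maximality of the blocks is equivalent to the following condition:
\begin{equation}
 \label{star}
 \text{every component of every $H_t$ has }n\ge2 .
\end{equation}
This involves only the outer parameters. The parameters inside a block $\gamma$
range freely over $(0,t_\gamma)$, where $t_\gamma$ is the minimum of $1$ and
the parameters of the outer lines attached to $\gamma$. Hence $\mathcal RG$ is
a finite sum of integrals over the outer parameters, restricted by
\eqref{star}, in which each block is a vertex $F^T_\gamma(t_\gamma)$. All
subtractions take place inside the blocks. We must show that the outer
integrals converge.

Insert the representations provided by Lemma~\ref{simple}. Since
$t_\gamma\le\alpha_e$ for the lines attached to $\gamma$, all polynomials can be
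written in the variables $\sqrt{\alpha_e}K_e$ with bounded coefficients. The
quadratic form of the extra components lies between
$\sum\alpha_e\tilde K_e^2$ and a constant multiple of it. Their integration
therefore gives bounded contractions, times a determinant raised to the power
$\ep$. At small $\alpha$ this costs at most $\alpha_{\min}^{-\eta}$.

For the physical components we take absolute values and absorb the polynomials
into the Gaussians. Parameters larger than $1$ are exponentially damped, and we
replace them by $1$ in the estimates. Fix an ordering of the parameters. Take
as independent frequencies those of the lines outside the spanning tree of $H$
with the smallest parameters. The Matsubara sums are then bounded by
\begin{equation}
 \label{freq}
 \text{const}\times\exp\int_0^1\frac{dt}{2t}\,L(H_t).
\end{equation}
Here and in \eqref{parallel}--\eqref{generic}, loops are counted with the
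blocks contracted.

Next we parametrize the spatial momenta. Use three-vectors $\mathbf q$ for the
loops of $\bar H$, routed along a spanning tree of the $\chi$ lines of each
defect. Use scalars $\lambda$ for the remaining loops, which consist of $\chi$
lines only. A $\chi$ line of the defect $j$ then carries
$\ell=\sum\pm\y_j\cdot\mathbf q+\sum\pm\lambda$, plus external momenta.
External momenta can only decrease a Gaussian integral of this type. So the
spatial integral is at most a constant times $\mathcal D^{-1/2}$, where
$\mathcal D$ is the determinant of the form
$\sum_{\rm bulk}\alpha_e\mathbf k_e^2+\sum_\chi\alpha_e\ell_e^2$.

\begin{lemma}
\label{det}
$\mathcal D$ is smallest when all the directions coincide. Consequently, for
arbitrary directions,
\begin{equation}
 \label{parallel}
 \mathcal D^{-1/2}\le\exp\int_0^1\frac{dt}{2t}\,\big[L(H_t)+2\bar L(H_t)\big].
\end{equation}
\end{lemma}

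\begin{proof}
Eliminating the $\lambda$'s gives a factor that is independent of the
directions. It leaves the matrix
$M_0\otimes\mathbf 1+\sum_jM_j\otimes\y_j\y_j^T$, where $M_0>0$ and $M_j\ge0$
are independent of the directions. Change basis so that $M_0=1$, and write
$M_j=C_jC_j^T$ and $C=(C_1,C_2,\dots)$. Attach the direction $\y_j$ to each
column of $C_j$, and let $\Xi$ be the Gram matrix of these vectors. It is
non-negative with unit diagonal. With $\circ$ denoting the entrywise product,
\begin{equation}
 \det\Big(1+\sum_jM_j\otimes\y_j\y_j^T\Big)=\det\big[(1+C^TC)\circ\Xi\big]\ge\det(1+C^TC).
\end{equation}
The last step is Oppenheim's inequality \cite{HJ}:
$\det(M\circ\Xi)\ge\det M\prod_i\Xi_{ii}$ for non-negative definite $M$ and
$\Xi$. Equality holds when all the directions coincide. In that case
$\mathcal D=U_HU_{\bar H}^2$, where $U$ is the first Symanzik polynomial.
Keeping only the largest monomial of each $U$ gives \eqref{parallel}.
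\end{proof}

We need a second bound for one marginal configuration. Let $\mathcal V_t$ be
the space of spatial loop momenta for which the lines outside $H_t$ carry no
momentum. For coinciding directions its dimension is $L(H_t)+2\bar L(H_t)$.
Let $v_t$ be its dimension for generic directions. Since the rank of a system
of linear conditions is maximal at generic points, $v_t\le L+2\bar L$.

Go through the lines in order of decreasing $\alpha$, and select from the
components of $\mathbf k_e$ and the $\ell_e$ each linear form that is
generically independent of those already selected. This produces a basis, of
which exactly $v_t$ members belong to $H_t$. Its determinant $\Lambda$ is a
polynomial in the directions that does not vanish identically on the product of
spheres. Dropping the other terms of the quadratic form gives
\begin{equation}
 \label{generic}
 \mathcal D^{-1/2}\le|\Lambda|^{-1}\exp\int_0^1\frac{dt}{2t}\,v_t .
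\end{equation}
The product of spheres is compact and connected, and $\Lambda$ is real
analytic. By the Weierstrass preparation theorem, $|\Lambda|^{-\theta}$ is
integrable for sufficiently small $\theta\in(0,1)$.

Use \eqref{parallel} with weight $1-\theta$ and \eqref{generic} with weight
$\theta$. Include \eqref{freq}, the factors $\alpha_e^{a_e/2}$ of the lines,
and the factors $t_\gamma^{-\omega(\gamma)/2-\eta}$ of the blocks. With respect
to the measure $\prod d\alpha_e/\alpha_e$, the integrand is then bounded by
\begin{equation}
 \label{total}
 \text{const}\times|\Lambda|^{-\theta}\alpha_{\min}^{-\eta}\prod_ee^{-b\alpha_e}\,
 \exp\int_0^1\frac{dt}{2t}\Big[\omega(H_t)-\theta\,\big(L+2\bar L-v_t\big)\Big].
\end{equation}
In $\omega(H_t)$ we regard $H_t$ as a subdiagram of $G$. We have used that $L$
and $\bar L$ are additive under contraction of the blocks.

\begin{lemma}
\label{negative}
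Suppose $H_t$ is non-empty and satisfies \eqref{star}. Unless $H_t$ is a whole
vacuum diagram with $n=2$, the square bracket in \eqref{total} is at most
$-\theta$.
\end{lemma}

\begin{proof}
The bracket is additive over families of components that are linked to each
other through shared defects. So consider one such family,
$\gamma_1,\dots,\gamma_r$. Call a defect \emph{open} if it is touched by a
component but not wholly contained in it. Let $\gamma_i$ touch $k_i$ open
defects, and let $k$ be the total number of open defects.

If $k=0$, then $r=1$, and \eqref{omegaE} gives $\omega\le-1$ apart from the
stated exception.

If $k\ge1$, then $\bar L=\sum_i\bar L_i+\sum_ik_i-r-k+1$, and hence
\begin{equation}
 \omega=\sum_i\sigma_i-2(k-1),\qquad\sigma_i=2-2(n_i-k_i)-E_i .
\end{equation}
We have $n_i\ge k_i$ and $E_i\ge1$. If $k=1$, then $n_i>k_i$, so every
$\sigma_i\le-1$.

For $k\ge2$, a positive $\sigma_i$ must equal $1$. This requires
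$n_i=k_i\ge2$, and exactly two legs, both of them $\chi$ legs. Each open defect
supplies at least one leg, and a ring supplies an even number. So $\gamma_i$
touches two chains and contains exactly one end of each. There are at most $2k$
ends, and therefore at most $k$ such components. It follows that
$\omega\le2-k$.

Only the case $k=2$, $\omega=0$ remains. Then $r\ge2$ and all $\sigma_i\ge0$,
so every component touches both chains. For a configuration in $\mathcal V_t$,
let $\mathbf Q_i$ be the momentum that $\gamma_i$ transfers from one chain to
the other. Its $\chi$ legs carry no momentum, so
$\y_1\cdot\mathbf Q_i=\y_2\cdot\mathbf Q_i=0$. Also $\sum_i\mathbf Q_i=0$. The
$\mathbf Q_i$ thus account for $2(r-1)$ dimensions when $\y_1=\y_2$, but for at
most $r-1$ dimensions when the directions are generic. The subspace with all
$\mathbf Q_i=0$ is generically no larger than it is for $\y_1=\y_2$. Hence
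$L+2\bar L-v_t\ge r-1\ge1$.
\end{proof}

By Lemma~\ref{negative}, the expression \eqref{total} is at most a constant
times $|\Lambda|^{-\theta}\alpha_{\min}^{\theta/2-\eta}\prod_ee^{-b\alpha_e}$.
For $\eta<\theta/2$ this is integrable over the parameters and the directions.
Therefore $\mathcal RG$ is holomorphic at $\ep=0$ for every diagram with legs,
and for every vacuum diagram with $n\ge3$.

Derivatives with respect to $m_D^2$ or $m_q^2$ act either on explicit factors
or on remainder lines, where they preserve the form given after \eqref{line}.
The same conclusion therefore holds for all mass derivatives, and so for the
$\delta$ expansion.

\subsection{Vacuum diagrams}

Consider a vacuum diagram with $n\le2$. It has no remainder lines. If some
parameter exceeds $1$, all blocks and all $H_t$ are proper subdiagrams, and the
preceding proof applies. The remaining region gives $\int_0^1f^T(t)\,dt/t$,
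where $t$ is the largest parameter.

At fixed $t$, the function $f^T(t)$ is holomorphic at $\ep=0$ by the same
proof, and it is bounded by a power of $t$. The same is true of its $T=0$
counterpart $f(t)$, because the proof used $T>0$ only for remainder lines and
for $\alpha>1$. Furthermore $f^T-f=O(e^{-b/t})$. For the blocks this is
Lemma~\ref{simple}. For the outer sums it follows from Poisson's formula,
because the quadratic form of the frequencies is bounded by a constant times
$t$.

By scaling, $f(t)=t^{n-2}\sum_ja_j(\ep)t^{j\ep}$, and its integral is
$\sum_ja_j/(n-2+j\ep)$. For $n<2$ this has no pole, by the moment argument in
Lemma~\ref{simple}. For $n=2$ the poles are independent of $T$, and they form a
quadratic polynomial in $m_D^2$, $m_q^2$ and $\kappa^2$. Their negative at
$\kappa=0$ is $\Delta\mathcal E_0$.

Terms with $j=0$ need a separate remark. They either contain a one-gluon
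$\chi$ loop and vanish, or they are a $\chi$ loop carrying only kinetic
counterterms. The latter is not a vertex of the action. It is proportional to
$T\sum\int d\ell\,1$, whose finite part is zero, so including it in
$\mathcal RG$ with this value changes nothing. The one-loop determinant is
covered through its mass derivatives, which are diagrams of the kind already
treated.

\subsection{Form of the counterterms}

The counterterms with $n=0$ are those of QCD with BRST sources, since pure pole
counterterms are unique. The bulk counterterms with $n=1$ are terms
proportional to $\kappa^2$, and a term $A_\mu^aM_{\mu\nu}A_\nu^a$ with a
constant matrix $M$. No term $m_D^2\bar cc$ arises, because every antighost leg
carries a factor of its momentum.

A counterterm that touches a defect has $E\le2$, by \eqref{omegaE}. It contains
no source: a source must be accompanied by a ghost, and the only candidate with
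$E\le2$ is $\rho c^a$, which is not a colour singlet.

The counterterm is a covariant polynomial in $Y$, $\bar Y$ and the momenta.
Give $Y$ the weight $1$ and $\bar Y$ the weight $-1$. A $\chi$ line has weight
$-1$. Every defect vertex has weight $1$, except the plain end, which has
weight $0$. So each connected piece of the defect in $\gamma$ contributes the
weight $1$, unless it contains the plain end or is a whole ring, in which case
it contributes $0$. The possibilities are as follows.
\begin{enumerate}
\item Legs $\bar\chi\chi$ or $\bar\chi\chi A$, with one piece that contains no
end. The weight is $1$, so only $\bar\chi\,Y\cdot\partial\chi$ and
$\bar\chi\,Y\cdot A\,\chi$ occur. They multiply the kinetic term and the vertex
by factors $Z_2$ and $Z_1$, which are the same for rings and chains.
\item The same legs, with the two end pieces of a chain. The weight is again
$1$. After the Dirac trace the same two structures occur, with coefficients $u$
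and $u'$. These counterterms close the chain into a loop.
\item Legs $\bar\psi\chi$ or $\bar\chi\psi$, with one end piece. At one end the
counterterm is proportional to $\slashed Y$. At the plain end it is a
combination of $1$ and $\slashed Y\slashed{\bar Y}$. Since $\slashed Y^2=0$,
both merely rescale the chain.
\item Four $\chi$ legs. The weight is $2$ and the degree is $0$. No scalar of
this kind exists, so there is no counterterm.
\item The whole defect is contained in $\gamma$. A single gluon leg is excluded
by colour, and $\bar cc$ is excluded as above. Two gluon legs contribute to $M$.
\end{enumerate}
Put $z=Z_1/Z_2$. The factor $Z_2$ cancels around a ring, so the counterterms of
item 1 turn $W[gA]$ into $W[zgA]$. Item 2 inserts one variation of $Z_2$ and
$Z_1$ into this determinant. The part of the renormalized action that is linear
in the thermal masses is therefore
\begin{equation}
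 \label{S1}
 S_1=\Big(\frac{4\pi m_D^2}{g^2}+w\,m_q^2\,z\partial_z\Big)\langle W[zgA]\rangle
 +\zeta\,m_q^2J[zgA,\psi]+\int A_\mu^aM_{\mu\nu}A_\nu^a .
\end{equation}
Here $z-1$, $\zeta-1$ and $w\propto u'/Z_1-u/Z_2$ are pure pole series in
$g^2$.

\subsection{Gauge invariance}

For a functional $S$ define, at $\rho=0$,
\begin{equation}
 \mathcal S(S)=\int\Big[\sum_\phi\frac{\delta S}{\delta\phi^*}\frac{\delta S}{\delta\phi}
 +\partial\cdot A\,\frac{\delta S}{\delta\bar c}\Big]-\kappa^2\frac{\partial S}{\partial\rho}.
\end{equation}
This vanishes for the classical action. Let $\Gamma$ be the effective action of
the renormalized action $S_R$. The regularized action principle \cite{BMai}
states that $\mathcal S(\Gamma)$ equals the insertion of $\mathcal S(S_R)$ into
$\Gamma$. Its derivation uses shifts of loop momenta, the cancellation of a
propagator by its inverse, and the vanishing of integrals of polynomials. All
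three hold for the Gaussian integrals used here. The last one removes the
Jacobian, because the transformation $\delta S_R/\delta\phi^*$ is local: no
defect counterterm contains a source.

Suppose that $\mathcal S(S_R)$ vanishes below $l$ loops. Its $l$-loop term then
equals the $l$-loop term of $\mathcal S(\Gamma)$. The former is a pure pole,
and we have shown that the latter is finite. So both vanish, and by induction
$\mathcal S(S_R)=0$.

The counterterms are polynomial in $\kappa^2$, so we may set $\kappa=0$ in this
identity. At $n=0$ it expresses the known BRST invariance of the bare QCD
action. There $\delta S_R/\delta A^*$ is a gauge transformation of the
connection $g_0A_0=z_0gA$, with $z_0=Z_gZ_A^{1/2}$ \cite{Collins}. The part
linear in the thermal masses says that $S_1$ is invariant under this
transformation.

Let $I_r$ be the term of order $r$ in $I$. Split a gauge transformation into
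its field independent part $\delta_0$ and its linear part $\delta_1$. Gauge
invariance of $I$ gives $\delta_0I_2=0$ and
$\delta_0I_3=-\delta_1I_2$, and the last expression is not zero. The
coefficient of $\langle W_r[A]\rangle$ in \eqref{S1} is
\begin{equation}
 w_r=(zg)^r\Big(\frac{4\pi m_D^2}{g^2}+r\,w\,m_q^2\Big).
\end{equation}
The two-gluon part of $S_1$ is $w_2I_2/4\pi$ plus a term with a constant
matrix. Invariance under $\delta_0$ forces this matrix to be transverse for
all momenta, and hence zero. Invariance at the next order gives
$w_3=z_0g\,w_2$, identically in the masses. The coefficient of $m_D^2$ yields
$z=z_0$. The coefficient of $m_q^2$ then yields $3w=2w$, so $w=0$. Thus
\begin{equation}
 S_1=\frac{m_D^2}{g^2}\,I[g_0A_0]+\frac{\zeta}{Z_\psi}\,m_q^2\,J[g_0A_0,\psi_0].
\end{equation}
This is \eqref{SR}, with $Z_q=\zeta/Z_\psi$. The proof of the Proposition is
complete.

\section{Renormalization group analysis}
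\label{sec:RG}

We now restore $\mu$. The bare parameters are $g_0^2=Z_g^2g^2\mu^{2\ep}$ and
$m_{D0}^2=Z_g^2m_D^2$. Their ratio contains no renormalization factor, so at
$\ep=0$
\begin{equation}
 \label{RG}
 \mu\frac d{d\mu}\,\frac{m_D^2}{g^2}=0
\end{equation}
to all orders. This has a simple interpretation. By \eqref{I}, $m_D^2/g^2$ is
proportional to the number of chiral fermions per unit transverse area, and
chirality forbids any interaction that could change this number. In particular,
the customary choice $m_D^2=(N/3+N_f/6)\,g^2(\mu)T^2$ solves the
renormalization group equation exactly.

The Debye mass counterterm of HTLpt is now known to as many loops as the beta
function. The first new term is the last one in
\begin{equation}
 \Delta m_D^2=\left[-\frac{\beta_0}\ep\,\delta h
 +\Big(\frac{\beta_0^2}{\ep^2}-\frac{\beta_1}{2\ep}\Big)\delta^2h^2+\dots\right](1-\delta)m_D^2,
\end{equation}
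where $\beta_0=\frac{11}3N-\frac23N_f$ and
$\beta_1=\frac{34}3N^2-\frac{10}3NN_f-2C_FN_f$.

Ref.~\cite{FK} uses the anomalous dimension
$-d\ln m_D/d\ln\mu=\gamma_0g^2+\gamma_1g^4+\dots$ of the pure gauge HTL theory
to resum soft logarithms in the pressure of dense matter. It takes
$(4\pi)^4\gamma_1=77N^2/12$ from a different gauge invariant model of a gluon
mass. The counterterms found above are independent of $T$, and \eqref{RG} gives
for the HTL action
\begin{equation}
 (4\pi)^4\gamma_1=\frac{34}3N^2 .
\end{equation}
The leading logarithms of \cite{FK} are unaffected. In its next-to-leading
formula, Eq.~(19), the exponent $B=-59/68$ becomes zero.

Our proof does not treat scalar fields, but the one-loop data for
$\mathcal N=2$ supersymmetric Yang--Mills theory show the same pattern. There
$\Delta m_D^2/m_D^2=-\lambda/8\pi^2\ep$ \cite{DLT}, which is also the relative
counterterm of the 't~Hooft coupling $\lambda$.

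Finally, the Proposition holds for all non-negative $m_D^2$ and $m_q^2$, and
for derivatives with respect to them. The variational gap equations
$\partial\Omega/\partial m_{D,q}^2=0$ for the thermodynamic potential $\Omega$
are therefore UV finite at every order. Their solution, or any other
prescription for the masses, may be substituted after renormalization.

\section{Conclusion}
\label{sec:conclusion}

We have shown that HTL resummation of QCD is compatible with renormalization
at every order, without modifying the HTL action at large momenta. Once the
nonlocal vertices are written as fermion lines on planes, every divergent
subdiagram with legs touches at most one plane. Rotation invariance within that
plane and gauge invariance then leave a single new constant, $Z_q$, in addition
to the vacuum term. The Debye mass counterterm is fixed by the beta function.

The result concerns UV divergences in imaginary time, at $T>0$ and zero
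chemical potential. The counterterms do not depend on the IR regulator, but we
make no claim about the limit $\kappa\to0$, which is obstructed at high orders
by the magnetic sector \cite{Linde}. We have not treated the light-cone
singularities that appear in real time, and we have computed $Z_q$ only at one
loop. Its higher orders follow from ordinary $T=0$ diagrams with a single
$\chi$ line, without any thermal sum-integral.

\begin{thebibliography}{99}
\bibitem{JS} A.~Jakov\'ac and Zs.~Sz\'ep, arXiv:hep-ph/0405226.
\bibitem{BM} N.~Banerjee and S.~Mallik, Phys. Rev. D {\bf 43}, 3368 (1991).
\bibitem{CH} S.~Chiku and T.~Hatsuda, Phys. Rev. D {\bf 58}, 076001 (1998).
\bibitem{2PI} H.~van Hees and J.~Knoll, arXiv:hep-ph/0107200;
J.-P.~Blaizot, E.~Iancu and U.~Reinosa, Nucl. Phys. A {\bf 736}, 149 (2004);
J.~Berges, Sz.~Bors\'anyi, U.~Reinosa and J.~Serreau, Annals Phys. {\bf 320},
344 (2005).
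\bibitem{Jak} A.~Jakov\'ac, arXiv:hep-ph/0605071; arXiv:hep-ph/0612268.
\bibitem{HTL} E.~Braaten and R.~D.~Pisarski, Nucl. Phys. B {\bf 337}, 569
(1990); Phys. Rev. D {\bf 45}, R1827 (1992); J.~C.~Taylor and S.~M.~H.~Wong,
Nucl. Phys. B {\bf 346}, 115 (1990).
\bibitem{ABS} J.~O.~Andersen, E.~Braaten and M.~Strickland,
arXiv:hep-ph/9905337.
\bibitem{ABPS} J.~O.~Andersen, E.~Braaten, E.~Petitgirard and M.~Strickland,
arXiv:hep-ph/0205085.
\bibitem{ALSS} J.~O.~Andersen, L.~E.~Leganger, M.~Strickland and N.~Su,
arXiv:1103.2528.
\bibitem{Haque} N.~Haque, A.~Bandyopadhyay, J.~O.~Andersen, M.~G.~Mustafa,
M.~Strickland and N.~Su, arXiv:1402.6907.
\bibitem{FK} L.~Fernandez and J.-L.~Kneur, arXiv:2109.02410.
\bibitem{DLT} Q.~Du, B.~Luo and U.~Tantary, arXiv:2610.21116.
\bibitem{Nair} R.~Efraty and V.~P.~Nair, Phys. Rev. Lett. {\bf 68}, 2891
(1992); V.~P.~Nair, arXiv:hep-ph/9307326; arXiv:hep-th/9411220.
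\bibitem{Sym} K.~Symanzik, Nucl. Phys. B {\bf 190}, 1 (1981).
\bibitem{GN} J.-L.~Gervais and A.~Neveu, Nucl. Phys. B {\bf 163}, 189 (1980).
\bibitem{Alfaro} J.~Alfaro, arXiv:2304.12933.
\bibitem{Pol} J.~Polchinski, Nucl. Phys. B {\bf 231}, 269 (1984);
G.~Gallavotti and F.~Nicol\`o, Commun. Math. Phys. {\bf 100}, 545 (1985).
\bibitem{RW} L.~Rosen and J.~D.~Wright, Commun. Math. Phys. {\bf 134}, 433
(1990).
\bibitem{KMR} C.~Kopper, V.~F.~M\"uller and T.~Reisz, arXiv:hep-th/0003254.
\bibitem{Linde} A.~D.~Linde, Phys. Lett. B {\bf 96}, 289 (1980).
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis} (Cambridge
University Press, 1985), Sec.~7.8.
\bibitem{BMai} P.~Breitenlohner and D.~Maison, Commun. Math. Phys. {\bf 52},
11 (1977).
\bibitem{Collins} J.~C.~Collins, \emph{Renormalization} (Cambridge University
Press, 1984), Ch.~12.
\end{thebibliography}

\end{document}
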